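\documentclass{amsart}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[On band-limited $p$-adic wavelet bases]
{On band-limited orthogonal $p$-adic wavelet bases: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In contrast to the real line, the field of $p$-adic numbers carries very few band-limited orthonormal wavelet bases. Evdokimov and Skopina proved that each of them is equivalent to a standard Haar basis, and to Kozyrev's basis if the wavelets have compact support. We give a short self-contained proof of this theorem. It uses a dimension count at a single scale and the fact that two wavelets are orthogonal whenever certain real intervals attached to them overlap. Both parts of the theorem come from one construction.
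\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

The multiresolution analysis (MRA) of Meyer and Mallat yields many orthonormal wavelet bases on the real line that have little in common with the Haar basis (see~\cite{Daub}). The $p$-adic theory took another course. Kozyrev~\cite{Koz} constructed an analog of the Haar basis for $L_2(\Q_p)$ in 2002, and Shelkovich and Skopina~\cite{SS} introduced the corresponding Haar MRA. Albeverio, Evdokimov and Skopina~\cite{AES} then showed that no other MRA is generated by an orthogonal test scaling function. Finally, Evdokimov and Skopina~\cite{ES} removed the assumption that the basis comes from an MRA. They proved that every band-limited orthonormal wavelet basis can be turned into a standard Haar basis by finitely many elementary operations. Their proof is the only one known to us, and the purpose of this note is to give a simpler one.

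We keep the plan of~\cite{ES}: split the wavelets as long as their common period allows, show that their span $E$ has become invariant under the unit translation $T$, and reassemble $E$ from $p-1$ functions. The computations needed in~\cite{ES} at each stage are replaced as follows (statement numbers refer to the arXiv version).

The splitting stops because of a one-line count at a single scale (Lemma~\ref{count}). This replaces the summation of Haar coefficients over all scales in \cite[Lemma~4, Proposition~5]{ES}. It is a trace argument of the kind familiar from density theorems such as Landau's~\cite{Lan}.

To prove that $TE=E$, we turn the change of variable from \cite[Proposition~8]{ES} into a rule about overlapping real intervals (Lemma~\ref{overlap}). The rule shows that the elements of $TE$ have \emph{finite} wavelet expansions. The highest term of such an expansion is located as in \cite[Proposition~10]{ES}. But now there is also a lowest term, and one inner product finishes the argument. Pairing the two extreme terms is a standard device for paraunitary filter banks (see~\cite{Vai}). Here it replaces the iteration of an infinite matrix series and the use of Hadamard's determinant inequality.

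At the last stage, the same count shows that $T$ has equal eigenvalue multiplicities on $E$ and on the corresponding space for Kozyrev's basis. So Kozyrev's wavelets can be carried over by a unitary map commuting with $T$. This replaces the root-of-unity and discrete Fourier computations of \cite[Lemma~9, Proposition~11]{ES}. For compactly supported wavelets the two spaces coincide and the map is the identity, so this case needs no separate proof.

Section~\ref{s2} fixes the notation, and Section~\ref{s3} states the results. Three lemmas and the invariance of $E$ are proved in Section~\ref{s4}, and the theorems in Section~\ref{s5}. No result of~\cite{ES} is assumed.

\section{Notations and basic facts}
\label{s2}

Let $\Z_p$ be the ring of $p$-adic integers and $\varphi$ its characteristic function. The Haar measure on $\Q_p$ is normalized so that $\Z_p$ has measure $1$. The ring $R=\Z[1/p]$ is regarded both as a subset of $\Q_p$ and as a subset of the real line; inequalities and intervals always refer to the real order. The set
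$$
I_p=R\cap[0,1)
$$
contains exactly one point of each coset of $\Z_p$ in $\Q_p$.

Define unitary operators on $L_2(\Q_p)$ by
$$
Df(x)=p^{1/2}f(x/p),\qquad T_bf(x)=f(x-b)\quad(b\in\Q_p),\qquad T=T_1.
$$
They satisfy
\begin{equation}
\label{comm}
T_bD^j=D^jT_{b/p^j},\qquad j\in\Z.
\end{equation}

For $m\in\Z$ let $V_m=\{f\in L_2(\Q_p):T_{p^m}f=f\}$. Since $\Z$ is dense in $\Z_p$, this is the space of functions constant on the cosets of $p^m\Z_p$. A function is called \emph{periodic}, or \emph{band-limited}, if it lies in some $V_m$. We have $V_m\subset V_{m+1}=DV_m$. So the spaces $W_m=V_{m+1}\ominus V_m$ are mutually orthogonal, and $W_{m+1}=DW_m$. Every translation maps $V_m$ and $W_m$ onto themselves.

Let $P$ be the orthogonal projection $f\mapsto\varphi f$. It commutes with $T$. Hence for $m\ge0$ it maps $V_m$ and $W_m$ into themselves. Clearly $\dim PV_m=p^m$ for such $m$.

Let $\theta^{(1)},\dots,\theta^{(p-1)}$ be the non-trivial characters of the group $\Z_p/p\Z_p$, viewed as functions on $\Z_p$ and extended by zero to $\Q_p$. These are Kozyrev's wavelets. Each is an eigenfunction of $T$. The space $W_0$ consists of the functions in $V_1$ with zero mean on every coset of $\Z_p$, so the functions $T_a\theta^{(\nu)}$, $a\in I_p$, form an orthonormal basis for it. Hence the functions $D^nT_a\theta^{(\nu)}$ form one for $W_n$. For $n\ge0$ the support $p^na+p^n\Z_p$ of such a function lies in $\Z_p$ if $k=p^na$ is an integer, and is disjoint from $\Z_p$ otherwise. By~\eqref{comm}, therefore,
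\begin{equation}
\label{haar}
\{T^kD^n\theta^{(\nu)}:\ 0\le k<p^n,\ 1\le\nu<p\}
\ \text{ is an orthonormal basis for }PW_n.
\end{equation}

\section{Main results}
\label{s3}

The terminology is that of~\cite{ES}. A \emph{vector-function} of \emph{rank} $r\ge1$ is a column $\Psi$ of functions $\psi^{(1)},\dots,\psi^{(r)}\in L_2(\Q_p)$. It is periodic, or compactly supported, if all its components are. It is \emph{eigen} if they are all eigenfunctions of $T$.

\begin{definition}
The \emph{wavelet system} of $\Psi$ is the family
$$
D^jT_a\psi^{(\nu)},\qquad j\in\Z,\quad a\in I_p,\quad \nu=1,\dots,r.
$$
When this family is an orthonormal basis for $L_2(\Q_p)$, we say that $\Psi$ \emph{generates an orthonormal wavelet basis} (ONWB). If in addition $r=p-1$ and every $\psi^{(\nu)}$ lies in $W_0$, then $\Psi$ is a \emph{standard Haar} vector-function. The \emph{basic Haar} vector-function $\Theta$ has the components $\theta^{(1)},\dots,\theta^{(p-1)}$.
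\end{definition}

\begin{definition}
Vector-functions $\Psi$ and $U\Psi$, where $U$ is a unitary matrix, are called \emph{unitary equivalent}. Two vector-functions are \emph{wavelet equivalent} if they can be joined by a finite chain in which any two neighbors are unitary equivalent or have the same wavelet system (as a set).
\end{definition}

\begin{theo}[Evdokimov and Skopina]
\label{t1}
Let $\Psi$ be a periodic vector-function generating an ONWB. Then $\Psi$ is wavelet equivalent to an eigen standard Haar vector-function. If $\Psi$ is also compactly supported, then it is wavelet equivalent to $\Theta$.
\end{theo}

As in~\cite{ES}, the proof also gives a restriction on the rank.

\begin{theo}[Evdokimov and Skopina]
\label{t2}
If a periodic vector-function generates an ONWB, then $p-1$ divides its rank.
\end{theo}

\section{Auxiliary results}
\label{s4}

Given $\Psi$, we write $E$ for the linear span of its components and put
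$$
E_{j,b}=D^jT_bE,\qquad j\in\Z,\quad b\in R.
$$
Then $\Psi$ generates an ONWB if and only if its components are orthonormal and there is an orthogonal decomposition
\begin{equation}
\label{onwb}
L_2(\Q_p)=\bigoplus_{j\in\Z,\ a\in I_p}E_{j,a}.
\end{equation}
In this case every orthonormal basis for $E$ is unitary equivalent to $\Psi$ and generates an ONWB too.

\begin{lem}
\label{split}
Let $n\ge0$. If a component $f$ of a vector-function is replaced by the $p^n$ functions $T^kD^nf$, $0\le k<p^n$, then the wavelet system is only reindexed.
\end{lem}

{\bf Proof.} By~\eqref{comm}, $D^jT_aT^kD^n=D^{j+n}T_{(a+k)/p^n}$. The map $(a,k)\mapsto(a+k)/p^n$ is a bijection from $I_p\times\{0,\dots,p^n-1\}$ onto $I_p$. $\Diamond$

\medskip
This is the splitting operation of \cite[Lemma~6]{ES}. We denote by $\Psi^{[n]}$ the result of applying it to every component of $\Psi$.

\begin{lem}
\label{count}
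Let $L$ be a closed subspace of $L_2(\Q_p)$ with $PL\subset L$. Let $F$ be a finite-dimensional space whose translates $T_aF$, $a\in I_p$, are mutually orthogonal and lie in $L$. Then $\dim F\le\dim PL$, with equality if $L=\bigoplus_{a\in I_p}T_aF$.
\end{lem}

{\bf Proof.} Take orthonormal bases $\{f_\nu\}$ for $F$ and $\{e_i\}$ for $PL$. The sets $\Z_p-a$, $a\in I_p$, partition $\Q_p$, so
$$
\dim F=\sum_{\nu,a}\int_{\Z_p-a}|f_\nu|^2\,dx=\sum_{\nu,a}\|PT_af_\nu\|^2
=\sum_i\sum_{\nu,a}|\langle T_af_\nu,e_i\rangle|^2 .
$$
Each inner sum on the right is at most $1$ by Bessel's inequality. It equals $1$ if the functions $T_af_\nu$ form a basis for $L$, because $e_i\in L$. $\Diamond$

\medskip
To a pair $(j,b)\in\Z\times R$ we attach the real interval
$$
\Delta_{j,b}=\bigl(p^j(b-1),\,p^jb\bigr].
$$

\begin{lem}
\label{overlap}
Let $\Psi$ generate an ONWB. If $(i,b)\ne(j,c)$ and the intervals $\Delta_{i,b}$ and $\Delta_{j,c}$ intersect, then $E_{i,b}\perp E_{j,c}$.
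\end{lem}

{\bf Proof.} The intervals have a common point $t\in R$, for instance the smaller of their right endpoints. This means that $b'=b-t/p^i$ and $c'=c-t/p^j$ belong to $I_p$. By~\eqref{comm}, the unitary operator $T_{-t}$ maps the two spaces onto $E_{i,b'}$ and $E_{j,c'}$, which are different summands of~\eqref{onwb}. $\Diamond$

\begin{prop}
\label{inv}
Let $\Psi$ generate an ONWB. If $E\subset V_m$ and $E\cap V_{m-1}=\{0\}$ for some $m\ge1$, then $TE=E$.
\end{prop}

{\bf Proof.} We have $TE=E_{0,1}$ and $\Delta_{0,1}=(0,1]$. If $0<b\le1$, then $\Delta_{j,b}$ contains all small positive numbers. So Lemma~\ref{overlap} gives
\begin{equation}
\label{perp}
TE\perp E_{j,b}\qquad\text{for } b\in R\cap(0,1],\quad (j,b)\ne(0,1).
\end{equation}
Since $T_{p^m}E=E$, the same lemma gives $TE\perp E_{j,0}$ for $|j|\ge m$. Indeed,
\begin{align*}
TE&=E_{0,1-p^m}&&\text{and}&\Delta_{0,1-p^m}&\subset(-p^j,0]=\Delta_{j,0}&&\text{if } j\ge m,\\
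E_{j,0}&=E_{j,p^m}&&\text{and}&\Delta_{j,p^m}&\subset(0,1]=\Delta_{0,1}&&\text{if } j\le-m.
\end{align*}
Hence, by~\eqref{onwb}, every $u\in TE$ is a finite orthogonal sum
$$
u=\sum_{|j|<m}D^ju_j,\qquad u_j\in E.
$$
Let $u\ne0$, and let $h$ and $l$ be the highest and the lowest index $j$ with $u_j\ne0$. We show that $h=l=0$.

By the hypothesis, the term $D^hu_h$ lies in $V_{m+h}\setminus V_{m+h-1}$, and the other terms lie in $V_{m+h-1}$. So $u\in V_{m+h}\setminus V_{m+h-1}$. But $u$ is a translate of a non-zero element of $E$, so $u\in V_m\setminus V_{m-1}$. Thus $h=0$. In particular, the linear map $u\mapsto u_0$ from $TE$ to $E$ is injective. The dimensions being equal, it is also surjective.

We can therefore choose $v\in TE$ with $v_0=u_l$. The expansion of $D^lv$ involves only indices $j\le l$, and that of $u$ only indices $j\ge l$. Hence
$$
\langle u,D^lv\rangle=\langle D^lu_l,D^lv_0\rangle=\|u_l\|^2\ne0.
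$$
Since $D^lv\in E_{l,1}$, relation~\eqref{perp} forces $l=0$. Thus $u=u_0\in E$. So $TE\subset E$, and equality follows by dimension. $\Diamond$

\section{Proof of main results}
\label{s5}

{\bf Proof of Theorems~\ref{t1} and~\ref{t2}.}
If $\Psi$ is compactly supported, say in $p^{-s}\Z_p$ with $s\ge0$, we first replace it by $\Psi^{[s]}$, which is periodic and supported in $\Z_p$. In either case, now fix $n\ge0$ with $E\subset V_{n+1}$.

Suppose that $E\cap V_n$ contains a unit vector $f$. Complete it to an orthonormal basis for $E$, and replace $f$ by the functions $T^kDf$, $0\le k<p$. By Lemma~\ref{split}, the new vector-function is wavelet equivalent to $\Psi$ and generates an ONWB. Its components are still in $V_{n+1}$, and its rank is larger by $p-1$. By Lemma~\ref{count} with $L=V_{n+1}$, the rank cannot exceed $p^{n+1}$. So after finitely many such steps we may assume that
$$
E\subset V_{n+1},\qquad E\cap V_n=\{0\}.
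$$
None of the replacements has changed the rank modulo $p-1$. In the compactly supported case, the supports have stayed in $\Z_p$.

By Proposition~\ref{inv}, $TE=E$. The operator $A=I-T^{p^n}$ and its adjoint both have kernel $V_n$. So $A$ maps $E$ injectively into itself, and $E=AE\perp V_n$. Thus $E\subset W_n$, whence $E_{j,a}\subset W_{n+j}$ for all $j$ and $a$. Since the spaces $W_{n+j}$ are mutually orthogonal, \eqref{onwb} gives
\begin{equation}
\label{wn}
W_n=\bigoplus_{a\in I_p}T_aE.
\end{equation}

For a subspace $X$ and $\lambda\in\C$, put $X^\lambda=\{f\in X:Tf=\lambda f\}$. The operator $T$ commutes with every $T_a$ and preserves every summand of~\eqref{wn}, so $W_n^\lambda=\bigoplus_{a\in I_p}T_aE^\lambda$. It also commutes with the projection $P$, so $P(W_n^\lambda)=(PW_n)^\lambda\subset W_n^\lambda$. Lemma~\ref{count} with $L=W_n^\lambda$ now yields
$$
\dim E^\lambda=\dim(PW_n)^\lambda\qquad\text{for all }\lambda\in\C.
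$$
As $T$ is unitary, each of the finite-dimensional $T$-invariant spaces $E$ and $PW_n$ is the orthogonal sum of its eigenspaces. Hence there is a unitary map
$$
J:PW_n\to E\qquad\text{with}\qquad JT=TJ.
$$
In particular, $\dim E=(p-1)p^n$ by~\eqref{haar}, which proves Theorem~\ref{t2}.

Let $\Theta'$ be the vector-function with the components
$$
\eta^{(\nu)}=D^{-n}JD^n\theta^{(\nu)}\in D^{-n}W_n=W_0,\qquad \nu=1,\dots,p-1.
$$
For every integer $k\ge0$ we have
\begin{equation}
\label{transfer}
T^kD^n\eta^{(\nu)}=JT^kD^n\theta^{(\nu)}.
\end{equation}
By~\eqref{haar} and~\eqref{transfer}, the components of $(\Theta')^{[n]}$ form an orthonormal basis for $E$. So $(\Theta')^{[n]}$ is unitary equivalent to $\Psi$. By Lemma~\ref{split}, $\Theta'$ is wavelet equivalent to $\Psi$ and generates an ONWB; it is thus standard Haar. Since $T^{p^n}D^n=D^nT$, equality~\eqref{transfer} with $k=p^n$ reads $T\eta^{(\nu)}=D^{-n}JD^nT\theta^{(\nu)}$. So $\Theta'$ is eigen, because $\Theta$ is.

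Finally, in the compactly supported case $E=PE\subset PW_n$. The dimensions are equal, so $E=PW_n$. We may then take $J$ to be the identity, which gives $\Theta'=\Theta$. $\Diamond$

\end{document}
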